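\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\aF}{\mathfrak a}
\newcommand{\ab}{\mathbf a}
\newcommand{\vb}{\mathbf v}
\newcommand{\rob}{\boldsymbol\rho}
\newcommand{\ND}{N_{\mathrm D}}
\newcommand{\NN}{N_{\mathrm N}}
\newcommand{\NP}{N_{\mathrm P}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Steklov eigenvalues by bracketing]{A bracketing proof of the Weyl law for
Poincar\'e--Steklov eigenvalues in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
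We give a short, self-contained proof of Rozenblum's theorem on the Weyl
asymptotics of Poincar\'e--Steklov eigenvalues in a Lipschitz domain. It rests
on Dirichlet--Neumann bracketing at the scale of the wavelength and on
Lebesgue's differentiation theorem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem and its history}
Let $\Om\subset\R^{d+1}$, $d\ge1$, be a bounded domain with boundary $\Si$,
surface measure $\mu$ and outer normal $\nu$. The weighted Poincar\'e--Steklov
problem is
\begin{equation}\label{problem}
 -\operatorname{div}(\aF\nabla u)=0\ \text{ in }\Om,\qquad
 \langle\aF\nabla u,\nu\rangle=\lambda^{-1}\rho u\ \text{ on }\Si,
\end{equation}
where $\aF$ is a positive matrix function and $\rho$ is a real weight.

The Weyl asymptotics of its eigenvalues goes back to Sandgren \cite{Sa}, who
treated $C^2$ boundaries. Suslina \cite{Su} considered piecewise smooth
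boundaries, and Agranovich \cite{Ag} Lipschitz boundaries that are $C^1$ off a
closed null set. The general Lipschitz case was a well-known open question, see
\cite{CGGS}. Karpukhin, Lagac\'e and Polterovich \cite{KLP} answered it for the
Laplacian in dimension two by means of conformal maps. Rozenblum \cite{R23}
then answered it in all dimensions, and we know of no other proof for $d>1$.

In \cite{R23} the boundary is straightened, which makes the coefficients
discontinuous. These are approximated by smooth ones in an integral norm, and
the difference of the two Neumann-to-Dirichlet operators is shown to be
spectrally small. The argument uses the Weyl law in the smooth case, elliptic
regularity, eigenvalue estimates for degenerate elliptic problems, the Boutet de
Monvel calculus, and spectral asymptotics for pseudodifferential operators.

The proof below uses none of these. To count eigenvalues larger than $1/t$, we
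cut the boundary layer into cubes of side $L/t$ and let $t\to\infty$ with $L$
\emph{fixed}. Each cube then carries a bounded number of eigenvalues. For a
bounded number of eigenvalues, convergence of the coefficients in $L_1$ is all
one needs, and Lebesgue's theorem supplies it at almost every boundary point. At
the end we let $L\to\infty$. The outside results we use are the basic Sobolev
embedding and trace theorems \cite{AF}, the theorems of Rademacher and Lebesgue
\cite{EG}, and the Besicovitch covering theorem \cite{Gu}.

Several ingredients are borrowed. Bracketing is the method of Weyl and Courant,
and the straightening of the boundary is a local form of that in \cite{R23}.
Lemma~\ref{lem:est} is known, see \cite{RS,RT} and \cite[Theorem~2.1]{R23}. We
reprove it by the covering method of \cite{R72}, whose $L\log L$ version is due
to Solomyak \cite{So}. Lemma~\ref{lem:red} is the perturbation argument of
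Birman and Solomyak \cite{BS}, and Lemma~\ref{lem:conv} is a standard argument
on the convergence of forms, cf.\ \cite{Mo}. The flatness of a Lipschitz
boundary at almost every point was exploited for the heat trace by Brown
\cite{Br}, and blow-up at Lebesgue points is familiar in the calculus of
variations \cite{FM}. Our contribution is to combine bracketing and blow-up in
the order of limits just described.

\subsection{Setting}
We assume that $\Si$ is Lipschitz; it need not be connected. Thus $\Si$ is
covered by finitely many relatively open \emph{patches} $\Psi(V\times\{0\})$.
Here, in suitably rotated coordinates,
\begin{equation}\label{chart}
 \Psi(y,z)=(y,\psi(y)+z),\qquad y\in V,\ |z|<h_0,
\end{equation}
$V\subset\R^d$ is bounded and open, $\psi$ is Lipschitz, and $\Psi(y,z)\in\Om$
exactly when $z>0$. The map $\Psi$ is bi-Lipschitz and preserves volume. On the
patch, $d\mu=J\,dy$ with $J=(1+|\nabla\psi|^2)^{1/2}$.

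The matrix $\aF$ is real, symmetric and measurable, and $c_0\le\aF\le c_0^{-1}$
for some $c_0>0$. To describe the weights, put
\[
 \Phi(s)=s^d\quad(d>1),\qquad \Phi(s)=s\log(e+s)\quad(d=1),
\]
and $\|\rho\|=\inf\{k>0:\int_\Si\Phi(|\rho|/k)\,d\mu\le1\}$. This is the norm of
$L_d(\Si)$ for $d>1$ and of $L\log L(\Si)$ for $d=1$. All weights are real and
have finite norm. By dominated convergence, $\|\rho\mathbf 1_E\|\to0$ as
$\mu(E)\to0$.

The problem is understood variationally. For $u\in H^1(\Om)$ let
\[
 \ab[u]=\int_\Om\langle\aF\nabla u,\nabla u\rangle\,dx,\qquad
 \rob[u]=\int_\Si\rho|u|^2\,d\mu .
\]
Fix a bounded function $\vb\ge0$ on $\Om$. Let $n_\pm(\lambda)$ be the largest
dimension of a subspace of $H^1(\Om)$ whose nonzero elements satisfy
\[
 \pm\rob[u]>\lambda\Big(\ab[u]+\int_\Om\vb|u|^2dx\Big).
\]
For $\vb\ne0$ these are the counting functions of the positive and negative
eigenvalues studied in \cite{R23}. For $\vb=0$ they count the eigenvalues of
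\eqref{problem} with an error of at most one, see the remark in
Section~\ref{sec:index}.

\subsection{The Weyl formula. Statement of the theorem}
For a symmetric matrix $A$ and real vectors $\xi,\eta$, write
\[
 G_A(\xi,\eta)=\langle A\xi,\xi\rangle\langle A\eta,\eta\rangle
 -\langle A\xi,\eta\rangle^2 .
\]
Suppose that $\aF$ has boundary values $\aF_\Si$. For almost every $x\in\Si$ set
\begin{gather*}
 \beta(x,\xi')=G_{\aF_\Si(x)}(\xi',\nu(x))^{1/2},\qquad \xi'\in T_x\Si,\\
 \alpha_\pm(x)=\vol\{\xi'\in T_x\Si:\beta(x,\xi')<\rho_\pm(x)\}.
\end{gather*}
The Weyl formula is
\begin{equation}\label{weyl}
 \lim_{\lambda\to+0}\lambda^dn_\pm(\lambda)=(2\pi)^{-d}\int_\Si\alpha_\pm\,d\mu .
\end{equation}
Theorems 1.2 and 1.3 of \cite{R23} establish it when $\aF_\Si$ is continuous and
$\|\aF-\aF_\Si(x)\|_{L_\infty(B(x,\delta)\cap\Om)}\to0$ as $\delta\to0$ for
every $x\in\Si$. Both are contained in the following statement.

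\begin{thm}\label{main}
Let $\Om\subset\R^{d+1}$ be a bounded Lipschitz domain and let $\aF$ be
bounded, measurable and uniformly elliptic. Suppose that for $\mu$-almost every
$x\in\Si$ there is a matrix $\aF_\Si(x)$ with
\begin{equation}\label{trace}
 \lim_{\delta\to0}\delta^{-d-1}\int_{B(x,\delta)\cap\Om}
 |\aF(x')-\aF_\Si(x)|\,dx'=0 .
\end{equation}
Let $\rho$ be real, with $\rho\in L_d(\Si)$ if $d>1$ and
$\rho\in L\log L(\Si)$ if $d=1$. Then \eqref{weyl} holds.
\end{thm}

As a limit of averages of $\aF$, the matrix $\aF_\Si$ is measurable and
satisfies the same bounds as $\aF$. Since
$\beta^2=\langle\aF_\Si\nu,\nu\rangle
\min_s\langle\aF_\Si(\xi'+s\nu),\xi'+s\nu\rangle\ge c_0^2|\xi'|^2$, we have
$\alpha_\pm\le C|\rho|^d$. So the integral in \eqref{weyl} is finite.

Section~\ref{sec:var} reduces the theorem to bounded weights supported in
separated pieces of the patches. Section~\ref{sec:geo} rewrites the problem in a
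patch, Section~\ref{sec:cube} treats a single cube, and Section~\ref{sec:end}
adds up the cubes.

\section{Variational preliminaries}\label{sec:var}

\subsection{The counting function as an index}\label{sec:index}
For a Hermitian form $q$, let $\ind q$ be the supremum of the dimensions of the
subspaces on which $q$ is negative definite. If $q\ge0$ on a subspace of
codimension $n$, then $\ind q\le n$. Conversely, if $\ind q=n<\infty$, then
$q\ge0$ on a subspace of codimension $n$, namely the $q$-orthogonal complement
of a maximal negative subspace. It follows that
$\ind(q_1+q_2)\le\ind q_1+\ind q_2$.

Put $N(\rho)=\ind(\ab-\rob)$ on $H^1(\Om)$. This number is nondecreasing in
$\rho$, and subadditivity gives
\begin{equation}\label{subadd}
 N(\rho+\rho')\le N\big(\rho/(1-\e)\big)+N(\rho'/\e),\qquad 0<\e<1 .
\end{equation}
By Rellich's theorem, for every $\delta>0$,
\begin{equation}\label{rellich}
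 \int_\Om|u|^2dx\le\delta\,\ab[u]\quad\text{on a subspace of finite codimension.}
\end{equation}
Hence $n_+(1/t)\le N(t\rho)\le n_+\big(1/((1+\e)t)\big)+C_\e$ for all $t>0$.
Replacing $\rho$ by $-\rho$ interchanges $n_+$ and $n_-$. It is therefore enough
to prove that
\begin{equation}\label{goal}
 \lim_{t\to\infty}t^{-d}N(t\rho)=W(\rho):=(2\pi)^{-d}\int_\Si\alpha_+\,d\mu .
\end{equation}

\begin{rem}
Let $\vb=0$ and $\rho\ne0$. The weak eigenfunctions of \eqref{problem} lie in
the hyperplane $H=\{u:\int_\Si\rho u\,d\mu=0\}$. If $\int_\Si\rho\,d\mu\ne0$,
they are exactly the eigenvectors of $\rob/\ab$ on $H$ with nonzero eigenvalue.
If $\int_\Si\rho\,d\mu=0$, both forms descend to $H/\mathbb C$, and each such
eigenvector there has exactly one representative that solves \eqref{problem}.
In either case, restricting the forms to $H$ changes $n_\pm$ by at most one.
\end{rem}

\subsection{An eigenvalue estimate}
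For a cube $Q\subset\R^d$ of side $\ell$, write $\widehat Q=Q\times(0,\ell)$ and
identify $Q$ with the base of $\widehat Q$. Let $f\in H^1(\widehat Q)$ have mean
zero over $\widehat Q$, and let $w\ge0$. Then
\begin{equation}\label{local}
 \int_Qw|f|^2dy\le C_d\,m(Q)^{1/d}\int_{\widehat Q}|\nabla f|^2,
 \qquad m(Q):=\int_Q(1+\Phi(w))\,dy .
\end{equation}
To see this, normalize $\int_{\widehat Q}|\nabla f|^2=1$. For $d>1$, combine
H\"older's inequality with the scale-invariant trace inequality
$\|f\|_{L_{2d/(d-1)}(Q)}\le C_d$. For $d=1$, combine Young's inequality
$ab\le\Phi(a)+e^b$, for $a=w$ and $b=c|f|^2$, with Trudinger's trace inequality
$\int_Qe^{c|f|^2}dy\le C\ell$.

(We recall why the last inequality holds. Scale to $\ell=1$. By the trace
theorem, the cosine coefficients of $f|_Q$ satisfy $\sum(1+k)|f_k|^2\le C$. The
Hausdorff--Young and H\"older inequalities then give, for $p>2$,
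$\|f\|_{L_p(Q)}\le C(\sum_{k\ge0}(1+k)^{-p/(p-2)})^{1/2-1/p}\le C\sqrt p$. Now
expand the exponential.)

\begin{lem}\label{lem:est}
The form $\rob$ is compact on $H^1(\Om)$, and $N(\rho)\le C(1+\|\rho\|^d)$ with
$C=C(\Om,c_0)$.
\end{lem}

\begin{proof}
By monotonicity and homogeneity, it suffices to take $\rho\ge0$ with
$\|\rho\|\le1$ and to show that $N(t\rho)\le Ct^d$ for $t\ge t_0(\Om,c_0)$.

Cover $\Si$ by finitely many compact sets, each lying in a patch. Let
$\Psi(K'\times\{0\})$ be one of them, and define the measure $m$ on $V$ as in
\eqref{local} with $w(y)=\rho(\Psi(y,0))$. Then $m(V)\le|V|+1$, and $m$ dominates
Lebesgue measure. So for small $\e$, each point of $K'$ is the centre of a closed
cube $Q\subset V$ with $m(Q)=\e^d$ and side at most $\e$. By the Besicovitch
theorem, a subfamily of these cubes covers $K'$ with multiplicity bounded in
terms of $d$. This subfamily has at most $C\e^{-d}$ members, and the
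corresponding cubes $\widehat Q$ have the same bounded multiplicity.

Require $u\circ\Psi$ to have mean zero over each $\widehat Q$, and sum
\eqref{local} over all cubes and patches. We find that
\[
 \rob[u]\le C_1\e\,\ab[u]\quad\text{on a closed subspace of codimension at most }
 C\e^{-d}.
\]
Taking $\e=1/(C_1t)$ gives the estimate. The same sum, with the means subtracted
instead, shows that $\rob$ is bounded on $H^1(\Om)$. Compactness then follows
from the last display.
\end{proof}

\subsection{Reduction of the weight}
Call a weight \emph{localized} if it is bounded and vanishes outside finitely
many disjoint compact sets, each of which lies in a patch.

\begin{lem}\label{lem:red}
If \eqref{goal} holds for localized weights, then it holds for all weights.
\end{lem}

\begin{proof}
Split $\Si$ into finitely many disjoint Borel sets, each in a patch. Approximate
each of them from inside by compact sets on which $\rho$ is bounded. This yields
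localized weights $\rho_j=\rho\mathbf 1_{E_j}$ with $\mu(\Si\setminus E_j)\to0$.
Hence $\|\rho-\rho_j\|\to0$ and $W(\rho_j)\to W(\rho)$.

Apply \eqref{subadd} to $t\rho=t\rho_j+t(\rho-\rho_j)$ and to
$(1-\e)t\rho_j=(1-\e)t\rho+(1-\e)t(\rho_j-\rho)$. By Lemma~\ref{lem:est}, the
upper and lower limits of $t^{-d}N(t\rho)$ lie between
\[
 (1-\e)^dW(\rho_j)-C\e^{-d}\|\rho-\rho_j\|^d\quad\text{and}\quad
 (1-\e)^{-d}W(\rho_j)+C\e^{-d}\|\rho-\rho_j\|^d .
\]
Let $j\to\infty$ and then $\e\to0$.
\end{proof}

\section{Straightening the boundary}\label{sec:geo}

Fix a chart \eqref{chart} and put $f=u\circ\Psi$. Then
$(\nabla u)\circ\Psi=B\nabla f$, where
$B(y)(\xi,\tau)=(\xi-\tau\nabla\psi(y),\tau)$ for $\xi\in\R^d$, $\tau\in\R$. In
the coordinates $(y,z)$ the forms $\ab$ and $\rob$ thus have the densities
$\langle A\nabla f,\nabla f\rangle$ and $w|f|^2$, with
\[
 A(y,z)=B(y)^*\aF(\Psi(y,z))B(y),\qquad w(y)=J(y)\rho(\Psi(y,0)).
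\]
The matrix $A$ is bounded and uniformly elliptic. We set
\[
 A_0(y)=B(y)^*\aF_\Si(\Psi(y,0))B(y).
\]

Let $\mathbf e=(0,\dots,0,1)$ and identify $\xi\in\R^d$ with $(\xi,0)$. For a
constant positive matrix $M$ define
\[
 \beta_M(\xi)=G_M(\xi,\mathbf e)^{1/2},\qquad
 \kappa(M)=(2\pi)^{-d}\vol\{\xi\in\R^d:\beta_M(\xi)<1\}.
\]

\begin{lem}\label{lem:geo}
Let $\rho$ be bounded. For almost every $y\in V$ the following holds, with
$x=\Psi(y,0)$.
\begin{enumerate}
\item $\kappa(A_0(y))\,w_+(y)^d=(2\pi)^{-d}\alpha_+(x)J(y)$.
\item If $Q\ni y$ are cubes of side $h\to0$, then
\[
 h^{-d-1}\int_{\widehat Q}|A-A_0(y)|\to0,\qquad h^{-d}\int_Q|w-w(y)|\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $B\xi=\xi$ and $B\mathbf e=-J\nu$. Let $P$ be the orthogonal
projection of $\R^d$ onto $T_x\Si$. Its Jacobian is
$|\langle\nu,\mathbf e\rangle|=1/J$. The value $G(\xi,\nu)$ does not change when
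a multiple of $\nu$ is added to $\xi$, so
$\beta_{A_0(y)}(\xi)=J\beta(x,P\xi)$. Therefore
$\vol\{\xi:\beta_{A_0(y)}(\xi)<J\rho_+(x)\}=J\alpha_+(x)$, which is (1).

(2) Let $y$ be a Lebesgue point of $\nabla\psi$ and of $w$ such that
\eqref{trace} holds at $x$. Since $\Psi(\widehat Q)\subset B(x,Ch)\cap\Om$, the
first expression is at most
\[
 Ch^{-d-1}\int_{B(x,Ch)\cap\Om}|\aF-\aF_\Si(x)|
 +Ch^{-d}\int_Q|\nabla\psi-\nabla\psi(y)|,
\]
which tends to zero. The second tends to zero by the choice of $y$.
\end{proof}

\section{The problem in a cube}\label{sec:cube}

Let $Z=(0,1)^{d+1}$ and $F=(0,1)^d\times\{0\}$. For a bounded, uniformly
elliptic matrix function $M$ on $Z$ and a bounded real function $g$ on $F$,
consider the form
\[
 q_{M,g}[f]=M[f]-\int_Fg|f|^2,\qquad
 M[f]=\int_Z\langle M\nabla f,\nabla f\rangle .
\]
Let $\NN(M,g)$ be its index on $H^1(Z)$. Let $\ND(M,g)$ be its index on the
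functions in $H^1(Z)$ that vanish near $\partial Z\setminus F$. Both are zero if
$g\le0$. Lemma~\ref{lem:est}, applied in the Lipschitz domain $Z$, gives
\begin{equation}\label{bound}
 \ND(M,g)\le\NN(M,g)\le C(1+\|g\|_\infty^d),
\end{equation}
where $C$ depends only on $d$ and the ellipticity bounds of $M$.

\subsection{Constant coefficients}
\begin{lem}\label{lem:model}
If $M$ is constant, then $s^{-d}\ND(M,s)$ and $s^{-d}\NN(M,s)$ both tend to
$\kappa(M)$ as the constant $s$ tends to $+\infty$.
\end{lem}

\begin{proof}
Let $\NP(M,s)$ be the index on the functions that are periodic in $y$, so that
$\ND\le\NP\le\NN$. Expand such a function as
$f=\sum_{\xi\in2\pi\mathbb Z^d}f_\xi(z)e^{i\langle\xi,y\rangle}$. Put
$p=\langle M\mathbf e,\mathbf e\rangle$ and
$\varphi_\xi(z)=e^{iz\langle M\xi,\mathbf e\rangle/p}f_\xi(z)$. Completing the
square, we get
\[
 q_{M,s}[f]=\sum_\xi\Big(\int_0^1\big(p|\varphi_\xi'|^2
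 +p^{-1}\beta_M(\xi)^2|\varphi_\xi|^2\big)dz-s|\varphi_\xi(0)|^2\Big).
\]
For given $\varphi_\xi(0)$, the minimum of the integral is
$\sigma(\xi)|\varphi_\xi(0)|^2$, where $\sigma=\beta_M\tanh(\beta_M/p)$. Hence
$\NP(M,s)=\#\{\xi\in2\pi\mathbb Z^d:\sigma(\xi)<s\}$. Since
$\beta_M-p\le\sigma\le\beta_M$, counting lattice points in ellipsoids gives
$s^{-d}\NP(M,s)\to\kappa(M)$.

It remains to bound $\NN$ by $\ND$. Fix $\e\in(0,1)$ and a smooth function
$0\le\chi\le1$ on $\overline Z$ that vanishes near $\partial Z\setminus F$.
Choose $\chi$ so that the weight $(1-\chi^2)\mathbf 1_F$ on $\partial Z$ has
sufficiently small norm. Then Lemma~\ref{lem:est} gives
$\NN(M,s(1-\chi^2)/\e)\le C+\e s^d$. Also,
$M[\chi f]^{1/2}\le M[f]^{1/2}+C_\chi\|f\|_{L_2(Z)}$. Using \eqref{rellich} in
$Z$, we obtain a subspace of codimension at most $C_\e+\e s^d$ on which
\[
 s\int_F(1-\chi^2)|f|^2\le\e M[f],\qquad M[\chi f]\le(1+\e)M[f].
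\]
If $f$ lies in this subspace and $q_{M,s}[f]<0$, then
$(1-\e)M[f]<s\int_F|\chi f|^2$. So $\chi f\ne0$ and $q_{M,\theta s}[\chi f]<0$,
where $\theta=(1+\e)/(1-\e)$. Consequently
\[
 \NP(M,s)\le\NN(M,s)\le\ND(M,\theta s)+\e s^d+C_\e
 \le\NP(M,\theta s)+\e s^d+C_\e .
\]
Divide by $s^d$, let $s\to\infty$, and then let $\e\to0$.
\end{proof}

\subsection{Convergent coefficients}
\begin{lem}\label{lem:conv}
Let the matrix functions $M_j$ have common ellipticity bounds, and let the
functions $g_j$ be uniformly bounded. Suppose that $M_j\to M$ in $L_1(Z)$ and
$g_j\to s$ in $L_1(F)$, where $M$ and $s$ are constant. Then
\begin{gather}
 \liminf_jN_\#(M_j,g_j)\ge N_\#(M,s),\qquad \#=\mathrm D,\mathrm N,\label{lsc}\\
 \limsup_j\NN(M_j,g_j)\le\NN(M,s+1).\label{usc}
\end{gather}
\end{lem}

\begin{proof}
By bounded convergence, $q_{M_j,g_j}\to q_{M,s}$ pointwise on $H^1(Z)$. A
finite-dimensional subspace on which the limit form is negative definite
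therefore has the same property for $q_{M_j,g_j}$ when $j$ is large. This proves
\eqref{lsc}.

For \eqref{usc}, suppose that along a subsequence $q_{M_j,g_j}$ is negative
definite on a subspace of dimension $n$. The trace on $F$ is injective on this
subspace, so there is a basis $f_j^1,\dots,f_j^n$ that is orthonormal in
$L_2(F)$. Since $M_j[f_j^k]\le\|g_j\|_\infty$, these functions are bounded in
$H^1(Z)$. The trace map is compact, so along a further subsequence
$f_j^k\to f^k$ weakly in $H^1(Z)$ and strongly in $L_2(F)$. In particular,
$f^1,\dots,f^n$ are orthonormal in $L_2(F)$.

Let $f=\sum c_kf^k$ and $f_j=\sum c_kf_j^k$. Then $M_j\nabla f\to M\nabla f$ in
$L_2(Z)$, and
\[
 2\operatorname{Re}\int_Z\langle\nabla f_j,M_j\nabla f\rangle-M_j[f]
 \le M_j[f_j]\le\int_Fg_j|f_j|^2 .
\]
In the limit, $M[f]\le s\int_F|f|^2$. So $q_{M,s+1}$ is negative definite on the
span of the $f^k$, and $\NN(M,s+1)\ge n$.
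\end{proof}

By \eqref{lsc}, $N_\#(M,s)$ is a lower semicontinuous, hence Borel, function of
the constants $M$ and $s$.

\section{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:red}, it suffices to prove \eqref{goal} for a bounded weight
that vanishes outside disjoint compact sets $K_i=\Psi_i(K_i'\times\{0\})$. We use
the notation of Section~\ref{sec:geo} in each of these charts, and mostly omit
the index $i$.

\emph{Bracketing.} Fix $L\ge1$ and put $h=L/t$. In the $i$th chart take the
cubes $Q=y_Q+[0,h)^d$, $y_Q\in h\mathbb Z^d$, that meet $K_i'$. Call the
interiors of the sets $\Psi(\widehat Q)$ cells. The cells of the $i$th chart lie
within distance $Ch$ of $K_i$. So for large $t$ all the cells are disjoint
subsets of $\Om$, and $\rho=0$ almost everywhere off their bases.

Transfer each cell to $Z$ by setting
\begin{gather*}
 f_Q(y,z)=u(\Psi(y_Q+hy,hz)),\\
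 A_Q(y,z)=A(y_Q+hy,hz),\qquad w_Q(y)=w(y_Q+hy).
\end{gather*}
Since $th=L$, discarding the energy outside the cells gives
\[
 \ab[u]-t\rob[u]\ge h^{d-1}\sum_Qq_{A_Q,Lw_Q}[f_Q],
\]
where the sum runs over the cubes of all charts. Conversely, any functions
$f_Q\in H^1(Z)$ that vanish near $\partial Z\setminus F$ arise from a function
$u\in H^1(\Om)$ that is zero outside the cells. For such $u$ equality holds.
Hence
\begin{equation}\label{bracket}
 \sum_Q\ND(A_Q,Lw_Q)\le N(t\rho)\le\sum_Q\NN(A_Q,Lw_Q).
\end{equation}

\emph{The limit $t\to\infty$.} In each chart, let $S^\#_h$ be the step function
equal to $N_\#(A_Q,Lw_Q)$ on each chosen cube $Q$ and to zero elsewhere. After
multiplication by $t^{-d}=L^{-d}h^d$, \eqref{bracket} becomes
\[
 L^{-d}\sum_i\int_VS_h^{\mathrm D}\,dy\le t^{-d}N(t\rho)
 \le L^{-d}\sum_i\int_VS_h^{\mathrm N}\,dy .
\]
By \eqref{bound}, the functions $S_h^\#$ are bounded uniformly in $h$. If
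$y\notin K_i'$, then $S_h^\#(y)=0$ for small $h$. For almost every $y\in K_i'$,
Lemma~\ref{lem:geo}(2) says that $A_Q\to A_0(y)$ in $L_1(Z)$ and $w_Q\to w(y)$
in $L_1(F)$, where $Q$ is the cube containing $y$. Lemma~\ref{lem:conv} and
Fatou's lemma, applied along any sequence $t\to\infty$, now give
\begin{align*}
 \liminf_{t\to\infty}t^{-d}N(t\rho)
 &\ge\sum_i\int_{K_i'}L^{-d}\ND\big(A_0(y),Lw(y)\big)\,dy,\\
 \limsup_{t\to\infty}t^{-d}N(t\rho)
 &\le\sum_i\int_{K_i'}L^{-d}\NN\big(A_0(y),Lw(y)+1\big)\,dy .
\end{align*}

\emph{The limit $L\to\infty$.} By \eqref{bound}, both integrands are bounded
uniformly in $y$ and $L\ge1$. Both tend to $\kappa(A_0(y))w_+(y)^d$. This
follows from Lemma~\ref{lem:model} where $w(y)>0$, and from the bound
$N_\#\le\NN(A_0(y),1)$ where $w(y)\le0$. By dominated convergence and
Lemma~\ref{lem:geo}(1), both right-hand sides tend to
\[
 (2\pi)^{-d}\sum_i\int_{K_i'}\alpha_+(\Psi(y,0))J(y)\,dy=W(\rho).
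\]
This proves \eqref{goal}, and with it the theorem.
\end{proof}

\end{document}
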